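\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage{enumitem}
\setenumerate{label=\textnormal{(\arabic*)}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}

\begin{document}

\title[Graded domains of minimal growth]{On the classification of graded domains of minimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

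\begin{abstract}
We determine the smallest possible Hilbert function of a graded Ore domain $A$ of Gelfand--Kirillov dimension greater than two, generated in degree one over an algebraically closed field. One always has $\dim A_n\ge\lfloor (n+2)^2/4\rfloor$, and $\dim A_n\ge\binom{n+2}{2}$ if there are at least three generators. Equality in a single degree ($n\ge3$ and $n\ge2$, respectively) forces $A$ to be Artin--Schelter regular of dimension three. This is a sharp form of the Artin--Stafford--Smoktunowicz gap theorem, and it characterizes the three-dimensional regular algebras without homological conditions. In particular, every graded twisted tensor product of $K[x,y]$ with $K[z]$ that has no zero divisors is quadratic and regular.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In~\cite{BV} Bances and Valqui study the graded twisted tensor products of $K[x]$ with $K[y]$, called graded twisted planes. All of them have Hilbert series $(1-t)^{-2}$, yet they can need defining relations of arbitrarily high degree. This behaviour is tied to zero divisors: after rescaling, the non-quadratic twisted planes satisfy $(x-y)^2=0$. For three variables, Conner and Goetz~\cite{CG} classified the quadratic twisted tensor products of $K[x,y]$ with $K[z]$, and decided which of them are Koszul and which are regular. Behind both articles lies a general question: how much do the relations and the homology of a graded algebra depend on its Hilbert function alone?

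Throughout, $K$ is an algebraically closed field of any characteristic. A \emph{graded domain} is a domain $A=\bigoplus_{n\ge0}A_n$ with $A_0=K$, generated by the finite dimensional space $A_1$. We call $A$ \emph{embeddable} if it is a subalgebra of a division $K$-algebra. Ore domains are embeddable, and every domain of finite Gelfand--Kirillov dimension, or more generally of subexponential growth, is an Ore domain (see~\cite[Chapter 4]{KL}).

A connected graded algebra is \emph{regular of dimension $d$}, in the sense of Artin and Schelter~\cite{AS}, if it has polynomial growth and global dimension $d$, and $\operatorname{Ext}^*_A(K,A)$ is one dimensional and concentrated in cohomological degree $d$. Those of dimension three that are generated in degree one were classified in~\cite{AS,ATV1}. They are the basic examples of noncommutative projective surfaces, and they are either \emph{quadratic}, with $\dim A_n=\binom{n+2}2$, or \emph{cubic}, with $\dim A_n=\lfloor(n+2)^2/4\rfloor$. Iyudu and Shkarin~\cite{IS} listed all algebras with these Hilbert functions that are defined by quadratic, respectively cubic, relations, in characteristic different from $2$ and $3$.

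A second line of work asks which rates of growth a graded domain can have. Artin and Stafford~\cite{ASt} described the graded domains with $\GK A=2$ in terms of algebraic curves, and conjectured that $\GK A$ never lies strictly between $2$ and $3$. Smoktunowicz proved this in~\cite{S1,S2}, also without generation in degree one and over any field. Her theorem concerns the exponent of growth. To our knowledge, neither the least possible Hilbert function above the gap nor the algebras attaining it have been determined. We determine both.

\begin{maintheorem}
Let $A$ be an embeddable graded domain with $\GK A>2$, and set $k=\dim A_1$.
\begin{enumerate}
\item For all $n$ we have $\dim A_n\ge\lfloor(n+2)^2/4\rfloor$. Equality holds for some $n\ge3$ if and only if $A$ is a cubic regular algebra of dimension three.
\item If $k\ge3$, then $\dim A_n\ge\binom{n+2}{2}$ for all $n$. Equality holds for some $n\ge2$ if and only if $A$ is a quadratic regular algebra of dimension three.
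\item For all $n$ we have $\dim A_n\ge 1+\frac14(k-1)\,n(n+3)$.
\end{enumerate}
\end{maintheorem}

We do not assume that $A$ is noetherian or finitely presented, or that it has a point module or a normal element. By item~(1), one small value of the Hilbert function already forces $\GK A\le2$. By items~(1) and~(2), the regular algebras of dimension three generated in degree one are exactly the graded domains with their Hilbert series (Corollary~\ref{hilbert}). Hence in three variables the exceptional behaviour found in~\cite{BV} also requires zero divisors (Corollary~\ref{twisted}). In four variables such a characterization is false: Rogalski and Sierra~\cite{RS} constructed noetherian Koszul domains with Hilbert series $(1-t)^{-4}$ which are not regular. Item~(3) bounds the number of generators of a noncommutative surface in terms of its degree (Corollary~\ref{degree}).

The proof has two cases, according to whether the ratios of elements of $A_1$ generate the function field of a curve (see Definition~\ref{curve}). If they do not, we cut $A$ by a generic linear form and show that a slowly growing section would depend on too few parameters (Section~\ref{sec generic}). If they do, we measure $A_n$ by its rank over suitable subfields (Section~\ref{sec curve}). In Section~\ref{sec extremal} the lower bounds themselves provide the syzygy that is needed to apply the regularity criterion of~\cite{ATV1}.

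Several ingredients are borrowed. Combining growth estimates over a subfield with the theorems of Small--Warfield and Tsen goes back to the work on the gap theorem~\cite{ASt,S1}. Bounding Hilbert functions by hyperplane sections is Castelnuovo's method. Estimates for products of subspaces like Lemma~\ref{layers} are common in linear additive combinatorics (see~\cite{EL,BCZ}). The ranks of the syzygy in Section~\ref{sec extremal} are the invariants that organize the classification in~\cite{IS}.

The table summarizes what we obtain when $\GK A>2$. In the last two rows the extremal algebras are not classified.

\begin{table}[htb]
CLASSIFICATION TABLE\\[3mm]
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Generators & Bound for $\dim A_n$ & Equality & Reference\\ \hline
$k=2$ & $\lfloor(n+2)^2/4\rfloor$ & Cubic regular & Proposition~\ref{cubic}\\ \hline
$k=3$ & $\binom{n+2}2$ & Quadratic regular & Proposition~\ref{quadratic}\\ \hline
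$k=4$, not on a curve & $(n+1)^2$ & Attained by quadrics & Theorem~\ref{noncurve bound}\\ \hline
any $k$ & $1+\frac14(k-1)n(n+3)$ & Attained for $k=3$ & Section~\ref{sec final}\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec prelim}

Let $D$ be a division $K$-algebra. Since $K$ is algebraically closed, every element of $D\setminus K$ is transcendental over $K$. By a \emph{subspace} of $D$ we mean a nonzero finite dimensional $K$-subspace, and $UV$ denotes the span of the products $uv$ with $u\in U$ and $v\in V$. All fields contain $K$, and tensor products are taken over $K$. We write $\PP(X)$ for the space of lines in $X$. The first lemma is the classical lemma of Hopf.

\begin{lemma}\label{hopf}
Let $X,Y,Z$ be nonzero finite dimensional vector spaces over an algebraically closed field, and let $\beta\colon X\times Y\to Z$ be a bilinear map such that $\beta(\xi,\eta)\ne0$ whenever $\xi,\eta\ne0$. Then the induced morphism $\PP(X)\times\PP(Y)\to\PP(Z)$ has finite fibres. In particular $\dim Z\ge\dim X+\dim Y-1$.
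\end{lemma}

\begin{proof}
The morphism is the Segre embedding followed by a linear projection whose centre misses the Segre variety. So each fibre is a projective variety contained in an affine space, and hence it is finite.
\end{proof}

\begin{lemma}\label{ore}
Let $F\subseteq L$ be fields. Then $D\ot F$ is an Ore domain, and its nonzero elements form a right Ore set in $D\ot L$.
\end{lemma}

\begin{proof}
Two nonzero elements of $D\ot F$ lie in $D\ot C$ for a finitely generated subalgebra $C\subseteq F$. By the Nullstellensatz both remain nonzero under some homomorphism $C\to K$, so their product is nonzero. If $F$ is a finitely generated field, then $D\ot F$ is a central localization of a quotient of a polynomial ring over $D$. Hence it is noetherian, and so it is an Ore domain. The general case follows by taking a directed union.

Now let $0\ne s\in D\ot F$ and $r=\sum_i d_i\ot\lambda_i\in D\ot L$. The finitely many right ideals $\{s'\in D\ot F: d_is'\in s(D\ot F)\}$ are nonzero, so they contain a common element $s'\ne0$. Then $rs'\in s(D\ot L)$, as desired.
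\end{proof}

\begin{definition}
Let $F\subseteq L$ be fields and let $N$ be a right $D\ot L$-module. An element $\xi\in N$ is \emph{$F$-torsion} if $\xi s=0$ for some nonzero $s\in D\ot F$. The module is $F$-torsion if all its elements are.
\end{definition}

By Lemma~\ref{ore} the $F$-torsion elements form a submodule, and an extension of two $F$-torsion modules is $F$-torsion. The only $K$-torsion element is $0$.

\begin{definition}\label{curve}
For a subspace $V\subseteq D$ let $E(V)$ be the division subalgebra generated by the elements $vw^{-1}$, with $v,w\in V$ and $w\ne0$. We say that $V$ \emph{lies on a curve} if $E(V)$ is commutative and $\trdeg_KE(V)\le1$.
\end{definition}

Note that $E(V)$ is generated by $Vw^{-1}$ for any fixed nonzero $w\in V$, and that $E(cVd)=cE(V)c^{-1}$ for $c,d\in D^\times$. Since $w^{-1}V$ generates $w^{-1}E(V)w$, the property of lying on a curve does not change if we replace $D$ by its opposite algebra. Every subspace of dimension at most two lies on a curve.

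\begin{lemma}\label{tsen}
Assume that $V$ does not lie on a curve. Let $F\subseteq L$ be fields, with $F$ algebraically closed and $\trdeg_FL\le1$. Let $X$ be a finite dimensional $L$-subspace of a right $D\ot L$-module, such that $\dim_LXV=\dim_LX$. Then every element of $X$ is $F$-torsion.
\end{lemma}

\begin{proof}
Take $0\ne w\in V$. Comparing dimensions gives $XV=Xw$. So $X$ is stable under the $K$-algebra $B$ generated by $Vw^{-1}$, and we obtain a homomorphism of $F$-algebras $B\ot F\to M_r(L)$, where $r=\dim_LX$. It suffices to prove that it is not injective.

Assume that it is injective. Then the finitely generated domain $B\ot F$ embeds in $M_r(C)$ for a finitely generated $F$-subalgebra $C\subseteq L$, and so its Gelfand--Kirillov dimension over $F$ is at most one. By the theorem of Small and Warfield~\cite{SW}, a finitely generated prime algebra of Gelfand--Kirillov dimension at most one is a finite module over its centre. Hence the quotient ring of $B\ot F$ is a finite dimensional division algebra over a field of transcendence degree at most one over $F$, and it is commutative by Tsen's theorem. Thus $B$ is a commutative domain of dimension at most one. Its field of fractions is $E(V)$, which contradicts the hypothesis.
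\end{proof}

If $F\subseteq D$ is a subfield and $W\subseteq D$ is a subspace, then $FW$ denotes the left $F$-span of $W$.

\begin{lemma}\label{layers}
Let $F\subseteq D$ be a subfield and let $U\subseteq F$ and $W\subseteq D$ be subspaces. Then
$$
\dim UW\ge\dim W+(\dim U-1)\dim_FFW.
$$
\end{lemma}

\begin{proof}
Choose an $F$-basis $w_1,\dots,w_r\in W$ of $FW$. Set $Y_i=Fw_1+\dots+Fw_i$ and let $\pi_i\colon Y_i\to F$ be the coefficient of $w_i$. The space $P_i=\pi_i(W\cap Y_i)$ contains $1$, and $UP_i\subseteq\pi_i(UW\cap Y_i)$. By Lemma~\ref{hopf},
$$
\dim UW=\sum_{i=1}^r\dim\pi_i(UW\cap Y_i)\ge\sum_{i=1}^r(\dim P_i+\dim U-1).
$$
Since $\sum_i\dim P_i=\dim W$, the result follows.
\end{proof}

Finally we recall the criterion of Artin, Tate and Van den Bergh. Let $(r,s)$ be $(3,2)$ or $(2,3)$, let $V$ be a vector space with basis $x_1,\dots,x_r$, and let $R\subseteq V^{\ot s}$ have dimension $r$. Each $w\in(R\ot V)\cap(V\ot R)$ can be written uniquely as
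\begin{equation}\label{potential}
w=\sum_{i,j}x_i\ot m_{ij}\ot x_j=\sum_ix_i\ot f_i=\sum_jg_j\ot x_j,
\end{equation}
with $m_{ij}\in V^{\ot(s-1)}$ and $f_i,g_j\in R$. Thus $f_i=\sum_jm_{ij}\ot x_j$ and $g_j=\sum_ix_i\ot m_{ij}$. We regard $M=(m_{ij})$ as a matrix of multilinear forms on $\PP(V^*)^{s-1}$.

\begin{theorem}[{\cite[Theorem 1]{ATV1}}]\label{atv}
Assume that there is $w$ as in~\eqref{potential} such that
\begin{enumerate}
\item both $f_1,\dots,f_r$ and $g_1,\dots,g_r$ are bases of $R$,
\item $M$ has rank at least $r-1$ at every point of $\PP(V^*)^{s-1}$.
\end{enumerate}
Then $T(V)/(R)$ is regular of dimension three. Every regular algebra of dimension three that is generated in degree one arises in this way.
\end{theorem}

The Hilbert functions of these algebras are the ones given in the Introduction~\cite{AS}. The algebras are noetherian domains by~\cite[Theorem 8.1]{ATV1} and~\cite[Theorem 3.9]{ATV2}, and the quadratic ones are Koszul.

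\section{The case in which $A_1$ does not lie on a curve}\label{sec generic}

In this section $V\subseteq D$ is a subspace of dimension $k$ which does not lie on a curve. In particular $k\ge3$.

\begin{notation}
For a field $L$ and a finite dimensional $L$-subspace $X$ of a right $D\ot L$-module, we set
$$
\partial X=\dim_LXV-\dim_LX.
$$
Since the nonzero elements of $V$ are invertible, $\partial X\ge0$.
\end{notation}

The next proposition says that a module generated by a space with small $\partial X$ depends on few parameters.

\begin{proposition}\label{descent}
Let $L$ be an algebraically closed field and let $N$ be a right $D\ot L$-module generated by a finite dimensional $L$-subspace $X$ with $\partial X\le k-2$. Then there is a subfield $K_0\subseteq L$ with
\begin{equation}\label{cost}
\trdeg_KK_0\le\partial X+\min\{\partial X,\dim_LX\},
\end{equation}
such that $N$ is $F$-torsion for every algebraically closed field $F$ with $K_0\subseteq F\subseteq L$ and $\trdeg_FL\le1$.
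\end{proposition}

\begin{proof}
We use induction on $\dim_LX$. If $X=0$, take $K_0=K$. Otherwise choose a submodule $N_1\subseteq N$ such that $X_1=X\cap N_1$ is nonzero and has the least possible dimension. Replacing $N_1$ by the submodule generated by $X_1$ does not change $X_1$, so we assume that $X_1$ generates $N_1$. Let $\ov X$ be the image of $X$ in $N/N_1$. The kernel of the surjection $XV\to\ov XV$ contains $X_1V$, and so
\begin{equation}\label{additive}
\dim_LX=\dim_LX_1+\dim_L\ov X\qquad\text{and}\qquad\partial X\ge\partial X_1+\partial\ov X.
\end{equation}

We first find a field $K_1$ with the required properties for the pair $(N_1,X_1)$. If $\partial X_1=0$, then by Lemma~\ref{tsen} we can take $K_1=K$.

Now assume that $\partial X_1\ge1$. Since $\partial X_1\le k-2$, there is a subspace $V'\subseteq V$ of dimension $\partial X_1+2$. The target of the $L$-bilinear map
$$
X_1\times(V'\ot L)\longrightarrow X_1V,\qquad(\xi,v)\longmapsto\xi v,
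$$
has dimension $\dim_LX_1+\dim V'-2$. So by Lemma~\ref{hopf} there are nonzero $\xi\in X_1$ and $v\in V'\ot L$ with $\xi v=0$. Fix a $K$-basis of $V'$, scale $v$ so that one of its coordinates is $1$, and let $K_1$ be the field generated by the other coordinates. Then
$$
\trdeg_KK_1\le\partial X_1+1\le\partial X_1+\min\{\partial X_1,\dim_LX_1\}.
$$
The $K_1$-torsion submodule $T$ of $N_1$ contains $\xi$, so $0\ne X\cap T\subseteq X_1$. By minimality $X_1\subseteq T$, and therefore $T=N_1$. Thus $N_1$ is $F$-torsion for every field $F$ between $K_1$ and $L$.

By~\eqref{additive} the inductive hypothesis applies to $(N/N_1,\ov X)$, and it gives a field $K_2$. Let $K_0$ be the compositum of $K_1$ and $K_2$. Then~\eqref{cost} follows from~\eqref{additive}. For each $F$ as in the statement both $N_1$ and $N/N_1$ are $F$-torsion, and hence so is $N$.
\end{proof}

On the other hand, a hyperplane section remembers the coefficients of its equation.

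\begin{lemma}\label{constant}
Let $F\subseteq L$ be fields with $F$ algebraically closed, and let $a\in V\ot L$. If the right module $(D\ot L)/a(D\ot L)$ is $F$-torsion, then $a$ is an $L$-multiple of an element of $V\ot F$.
\end{lemma}

\begin{proof}
The class of $1$ is $F$-torsion, so $a\eta=s$ for some $\eta\in D\ot L$ and some nonzero $s\in D\ot F$. Choose a subspace $W\subseteq D$ and a finitely generated $F$-subalgebra $C\subseteq L$ with $a\in V\ot C$ and $\eta\in W\ot C$. For each closed point $p$ of $\Spec C$ we have $a(p)\eta(p)=s$ in the domain $D\ot F$. Hence $p\mapsto([a(p)],[\eta(p)])$ is a morphism from the irreducible variety $\Spec C$ into one fibre of the multiplication
$$
\PP(V\ot F)\times\PP(W\ot F)\longrightarrow\PP(VW\ot F).
$$
By Lemma~\ref{hopf} this morphism is constant. So there is a nonzero $a_0\in V\ot F$ with $a(p)\in Fa_0$ for all $p$. If we complete $a_0$ to a basis, then the remaining coordinates of $a$ vanish at all closed points. By the Nullstellensatz they are zero.
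\end{proof}

\begin{theorem}\label{noncurve bound}
If the subspace $V$ of dimension $k$ does not lie on a curve, then
\begin{equation}\label{increment noncurve}
\dim V^n-\dim V^{n-1}\ge k-1+(n-1)\lfloor k/2\rfloor\qquad\text{for all $n\ge1$.}
\end{equation}
Consequently
\begin{equation}\label{sum noncurve}
\dim V^n\ge1+(k-1)n+\lfloor k/2\rfloor\binom n2.
\end{equation}
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_k$ be a basis of $V$ and let $L$ be an algebraic closure of the field of rational functions $K(t_2,\dots,t_k)$. Set
$$
a=v_1+t_2v_2+\dots+t_kv_k\qquad\text{and}\qquad N=(D\ot L)/a(D\ot L).
$$
We claim that every finite dimensional $L$-subspace $X$ that generates $N$ satisfies
\begin{equation}\label{key}
\partial X+\min\{\partial X,\dim_LX\}\ge k-1.
\end{equation}
In fact, otherwise Proposition~\ref{descent} applies and gives a field $K_0$ of transcendence degree at most $k-2$. Choose an algebraically closed field $F$ between $K_0$ and $L$ with $\trdeg_KF=k-2$. Then $\trdeg_FL=1$, so $N$ is $F$-torsion. By Lemma~\ref{constant} the $k-1$ algebraically independent elements $t_2,\dots,t_k$ lie in $F$, which is impossible. This proves the claim. In particular $N\ne0$, since $X=0$ does not satisfy~\eqref{key}.

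Let $X_n$ be the image of $V^n\ot L$ in $N$, where $V^0=K$. Then $X_{n+1}=X_nV$, and $X_n$ generates $N$ because it contains the class of the unit $v_1^n$. Since $\dim_LX_0=1$, from~\eqref{key} we obtain $\partial X_0\ge k-2$. We also obtain $2\,\partial X_n\ge k-1$, that is, $\partial X_n\ge\lfloor k/2\rfloor$, for all $n$. Hence
$$
\dim_LX_n\ge k-1+(n-1)\lfloor k/2\rfloor\qquad\text{for $n\ge1$.}
$$
But $X_n$ is a quotient of $(V^n\ot L)/a(V^{n-1}\ot L)$. This space has dimension $\dim V^n-\dim V^{n-1}$, because $D\ot L$ is a domain. This proves~\eqref{increment noncurve}, and~\eqref{sum noncurve} follows by summation.
\end{proof}

For $k=3$ and $k=4$ the right hand side of~\eqref{sum noncurve} equals $\binom{n+2}2$ and $(n+1)^2$, respectively. These are the Hilbert functions of the projective plane and of an irreducible quadric surface.

\section{The case in which $A_1$ lies on a curve}\label{sec curve}

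In this section $A\subseteq D$ is a graded domain with $\GK A>2$, such that $V=A_1$ lies on a curve. As before $k=\dim V$. Note that $k\ge2$, since otherwise $A$ would be $K$ or a polynomial ring in one variable.

\begin{notation}
Fix $0\ne x\in V$, and set $\sigma(d)=xdx^{-1}$ and $V_i=\sigma^i(Vx^{-1})$. Then $1\in V_i$ and
$$
A_n=V^n=V_0V_1\cdots V_{n-1}\,x^n.
$$
So $E_n:=E(V^n)$ is the division algebra generated by $V_0,\dots,V_{n-1}$, and $E_1\subseteq E_2\subseteq\cdots$. We let $m\in\{1,2,\dots,\infty\}$ be the supremum of the integers $n$ such that $V^n$ lies on a curve.
\end{notation}

Neither $m$ nor the Hilbert function changes if we pass to the opposite algebra.

\begin{lemma}\label{sides}
After replacing $A$ by its opposite algebra if necessary, we have $V_n\not\subseteq E_n$ for every integer $n$ with $1\le n\le m$.
\end{lemma}

\begin{proof}
The inclusion $V_n\subseteq E_n$ means that $E_{n+1}=E_n$. For the opposite algebra the role of $E_n$ is played by $x^{-n}E_nx^n$, so the corresponding condition reads $E_{n+1}=\sigma(E_n)$. Hence, if the lemma fails, there are integers $p,q$ with $1\le p,q\le m$ such that
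$$
E_{p+1}=E_p\qquad\text{and}\qquad E_{q+1}=\sigma(E_q).
$$
Set $E=E_p$. The first equality gives $\sigma(E)\subseteq E$, so $V_i\subseteq E$ for all $i\ge0$, and $V_i\subseteq\sigma(E)$ for all $i\ge1$. The second one gives $V_0\subseteq\sigma(E_q)\subseteq\sigma(E)$. Therefore $\sigma(E)=E$.

Since $p\le m$, the field $E$ is the function field of a smooth projective curve, and $\sigma$ induces an automorphism of this curve. Choose an effective divisor, say of degree $d$, which bounds the poles of the functions in $V_0$. Then the poles of the functions in $V_0\cdots V_{n-1}$ are bounded by a divisor of degree $nd$. So $\dim A_n\le nd+1$, which contradicts $\GK A>2$.
\end{proof}

\begin{theorem}\label{curve bound}
Let $A$ be an embeddable graded domain with $\GK A>2$, such that $A_1$ lies on a curve. Then
\begin{equation}\label{increment curve}
\dim A_{n+1}-\dim A_n\ge(k-1)\left\lfloor\frac{n+3}2\right\rfloor\qquad\text{for all $n\ge0$,}
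\end{equation}
and consequently
\begin{equation}\label{sum curve}
\dim A_n\ge1+(k-1)\left(n+\left\lfloor\frac{n^2}4\right\rfloor\right).
\end{equation}
If $A_2$ also lies on a curve, then $\dim A_3-\dim A_2\ge4(k-1)$.
\end{theorem}

\begin{proof}
We can assume that the conclusion of Lemma~\ref{sides} holds for $A$. Set $F=E_1$, $W_0=K$, $W_n=V_1\cdots V_n$ and $\rho_n=\dim_FFW_n$. Since $\dim W_n=\dim A_n$ and $\dim V_0W_n=\dim A_{n+1}$, Lemma~\ref{layers} yields
\begin{equation}\label{rank}
\dim A_{n+1}-\dim A_n\ge(k-1)\rho_n.
\end{equation}
So for~\eqref{increment curve} it suffices to prove that $\rho_n\ge\lfloor(n+3)/2\rfloor$.

Let $1\le n\le m$ and choose $u\in V_n\setminus E_n$. Since $FW_{n-1}\subseteq E_n$, the sum $FW_{n-1}+FW_{n-1}u$ is direct, and it is contained in $FW_n$. As $\rho_0=1$, we obtain
\begin{equation}\label{doubling}
\rho_n\ge2^n\qquad\text{for $0\le n\le m$.}
\end{equation}
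This gives the required bound for $n\le m$. Together with~\eqref{rank} it also gives the last assertion of the theorem.

It remains to consider $n>m$, where $m$ is finite. Then $H=E_m$ is a field of transcendence degree one. Set $r_n=\dim_HHW_n$. This sequence is nondecreasing, and $r_m\ge2$ because $V_m\not\subseteq H$. We claim that
\begin{equation}\label{step}
r_{n+m+1}>r_n\qquad\text{for all $n\ge0$.}
\end{equation}
In fact, $D$ is a right $D\ot H$-module via $\xi\cdot(d\ot h)=h\xi d$. The subspace
$$
U=V_{n+1}\cdots V_{n+m+1}=x^{n+1}V^{m+1}x^{-n-m-2}
$$
does not lie on a curve, and $(HW_n)U=HW_{n+m+1}$. If the two dimensions were equal, then Lemma~\ref{tsen}, applied to the fields $K\subseteq H$, would show that $1\in HW_n$ is $K$-torsion. This is absurd, and so~\eqref{step} holds. It follows that
\begin{equation}\label{rn}
r_n\ge2+\left\lfloor\frac{n-m}{m+1}\right\rfloor=1+\left\lfloor\frac{n+1}{m+1}\right\rfloor\ge\frac{n+2}{m+1}\qquad\text{for $n\ge m$.}
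\end{equation}

Now write $W_n=W_{m-1}W'$, where $W'=V_m\cdots V_n$. Since $W_{m-1}\subseteq H$, we have $HW_n=HW'$. So we can choose $w_1,\dots,w_{r_n}\in W'$ which are left linearly independent over $H$. The sum of the spaces $FW_{m-1}w_i\subseteq Hw_i$ is direct and lies in $FW_n$. Hence, by~\eqref{doubling},
$$
\rho_n\ge\rho_{m-1}r_n\ge2^{m-1}r_n.
$$
If $m=1$, then~\eqref{rn} gives $\rho_n\ge1+\lfloor(n+1)/2\rfloor=\lfloor(n+3)/2\rfloor$. If $m\ge2$, then
$$
\rho_n\ge\frac{2^{m-1}}{m+1}(n+2)\ge\frac23(n+2)\ge\frac{n+3}2.
$$
This proves~\eqref{increment curve}. Finally, \eqref{sum curve} follows from $\sum_{i=0}^{n-1}\lfloor(i+3)/2\rfloor=n+\lfloor n^2/4\rfloor$.
\end{proof}

For $k=2$ the right hand side of~\eqref{sum curve} equals $\lfloor(n+2)^2/4\rfloor$.

\section{The extremal algebras}\label{sec extremal}

In this section $A\subseteq D$ is a graded domain and $V=A_1$. We will show that if the lower bound is attained in the first degree in which it requires relations, then the hypotheses of Theorem~\ref{atv} hold. The following observation rules out the degenerate cases.

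\begin{lemma}\label{progression}
Let $P\subseteq Z$ be subspaces of $D$ with $\dim P\ge2$ and $\dim Z=3$. If $Pd\subseteq Z$ or $dP\subseteq Z$ for some $d\in D\setminus K$, then $Z$ lies on a curve.
\end{lemma}

\begin{proof}
By symmetry we can assume that $Pd\subseteq Z$. Then $P\cap Pd\ne0$, so there is $p\ne0$ with $p,pd\in P$. The elements $p,pd,pd^2$ lie in $Z$, and they form a basis because $d$ is transcendental over $K$. Hence $E(Z)=K(pdp^{-1})$.
\end{proof}

\begin{proposition}\label{quadratic}
Assume that $\dim A_1=3$, that $\dim A_2=6$, and that $A_1$ does not lie on a curve. Then $A$ is a quadratic regular algebra of dimension three.
\end{proposition}

\begin{proof}
The kernel $R$ of $V\ot V\to A_2$ has dimension three. It contains no nonzero pure tensor, since $A$ is a domain. The algebra $A$ is a quotient of $\widetilde A=T(V)/(R)$, so by Theorem~\ref{noncurve bound},
$$
10\le\dim A_3\le\dim\widetilde A_3=27-18+\dim\bigl((R\ot V)\cap(V\ot R)\bigr).
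$$
Hence there is a nonzero $w$ as in~\eqref{potential}. We verify the two conditions of Theorem~\ref{atv}.

\smallskip
(1): Assume that $g_1,g_2,g_3$ are linearly dependent. After a change of basis of $V$ we have $g_3=0$, that is, $m_{i3}=0$ for all $i$. The relations $f_i$ then give
$$
m_{i2}=m_{i1}d\quad\text{in $D$,}\qquad\text{where } d=-x_1x_2^{-1}\notin K.
$$
Since $w\ne0$, not all $m_{i1}$ vanish. So $g_1=\sum_ix_i\ot m_{i1}$ is a nonzero element of $R$. It is not a pure tensor, and therefore the span $P\subseteq V$ of the $m_{i1}$ has dimension at least two. Since $Pd\subseteq V$, Lemma~\ref{progression} shows that $V$ lies on a curve, a contradiction. So the $g_j$ form a basis of $R$. The same argument in the opposite algebra applies to the $f_i$.

\smallskip
(2): Assume that $M$ has rank at most one at the point given by $0\ne p\in V^*$. Then two linearly independent combinations of the $f_i$ lie in $(\ker p)\ot V$. If $y,z$ is a basis of $\ker p$, they have the form
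$$
y\ot u_1-z\ot u_1'\qquad\text{and}\qquad y\ot u_2-z\ot u_2'.
$$
The elements $u_1,u_2$ are linearly independent, since otherwise $R$ would contain a nonzero tensor $z\ot u'$. Their span $P$ satisfies $z^{-1}yP\subseteq V$, and Lemma~\ref{progression} again gives a contradiction.

\smallskip
Thus $\widetilde A$ is regular and $\dim\widetilde A_n=\binom{n+2}2$. By Theorem~\ref{noncurve bound} we have $\dim A_n\ge\binom{n+2}2$ for all $n$. So the surjection $\widetilde A\to A$ is an isomorphism.
\end{proof}

\begin{proposition}\label{cubic}
Assume that $\GK A>2$ and that $A_1,A_2,A_3$ have dimensions $2,4,6$. Then $A$ is a cubic regular algebra of dimension three.
\end{proposition}

\begin{proof}
Since $V$ has dimension two, it lies on a curve, and Theorem~\ref{curve bound} applies. Its last assertion shows that $A_2$ does not lie on a curve. We identify $V\ot V$ with $A_2$. The kernel $R$ of $V^{\ot3}\to A_3$ has dimension two. Since $A$ is a domain, $R$ contains no nonzero tensor $u\ot v$ or $v\ot u$ with $u\in V\ot V$ and $v\in V$. For $\widetilde A=T(V)/(R)$ we have
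$$
9\le\dim A_4\le\dim\widetilde A_4=16-8+\dim\bigl((R\ot V)\cap(V\ot R)\bigr),
$$
so there is a nonzero $w$ as in~\eqref{potential}. Again we verify the conditions of Theorem~\ref{atv}.

\smallskip
(1): If $g_1,g_2$ are linearly dependent, then after a change of basis $g_2=0$. So $f_i=m_{i1}\ot x_1$, which forces $f_i=0$ for both $i$, contrary to $w\ne0$. By symmetry $f_1,f_2$ are also linearly independent.

\smallskip
(2): Assume that $M$ vanishes at the point given by nonzero $p,q\in V^*$. Let $y$ span $\ker p$ and let $z$ span $\ker q$. Then all the $m_{ij}$ lie in the three dimensional subspace
$$
Z=yV+Vz\subseteq A_2.
$$
The elements $m_{11},m_{21}$ are linearly independent, since otherwise a nonzero combination of $f_1,f_2$ would have the form $u\ot x_2$. The relations $f_i$ give $m_{i2}=m_{i1}d$ with $d=-x_1x_2^{-1}$. So $Z$ lies on a curve, by Lemma~\ref{progression}. But $yz\in Z$, and for all $u,v\in V$ we have
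$$
uv\,(yz)^{-1}=\bigl(uz\,(yz)^{-1}\bigr)\bigl(yv\,(yz)^{-1}\bigr)\in E(Z).
$$
Hence $E(A_2)=E(Z)$ and $A_2$ lies on a curve, a contradiction.

\smallskip
Thus $\widetilde A$ is regular and $\dim\widetilde A_n=\lfloor(n+2)^2/4\rfloor$. By~\eqref{sum curve} the surjection $\widetilde A\to A$ is an isomorphism.
\end{proof}

\section{The classification and twisted tensor products}\label{sec final}

\begin{proof}[Proof of the Main Theorem]
Embed $A$ in a division algebra $D$. We have $k\ge2$, and $A$ satisfies either~\eqref{sum noncurve} or~\eqref{sum curve}. Since
$$
\lfloor k/2\rfloor\ge\frac{k-1}2\qquad\text{and}\qquad\left\lfloor\frac{n^2}4\right\rfloor\ge\frac{n(n-1)}4,
$$
in both cases
$$
\dim A_n\ge1+(k-1)n+(k-1)\frac{n(n-1)}4,
$$
which is item~(3). If $A_1$ lies on a curve and $n\ge2$, this inequality is strict, because then $\lfloor n^2/4\rfloor\ge(n^2-1)/4>n(n-1)/4$.

Let $k\ge3$. Since $\binom{n+2}2=1+n(n+3)/2$, the inequality in item~(2) follows from item~(3). If equality holds for some $n\ge2$, then $k=3$ and $A_1$ does not lie on a curve. Moreover each of the inequalities~\eqref{increment noncurve} up to degree $n$ is an equality, and so $\dim A_2=6$. By Proposition~\ref{quadratic} the algebra $A$ is quadratic and regular.

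We have $\binom{n+2}2>\lfloor(n+2)^2/4\rfloor$ for $n\ge1$, so in item~(1) it remains to consider $k=2$. Then $A_1$ lies on a curve, and the inequality is~\eqref{sum curve}. If equality holds for some $n\ge3$, then the first three inequalities~\eqref{increment curve} are equalities. So $A_1,A_2,A_3$ have dimensions $2,4,6$, and Proposition~\ref{cubic} applies.

Conversely, the regular algebras attain the respective bounds in every degree.
\end{proof}

\begin{remark}
The theorem applies to the powers of an arbitrary subspace $V$ of a division algebra $D$. It suffices to consider the graded domain $\bigoplus_nV^nt^n\subseteq D(t)$, where $t$ is a central indeterminate.
\end{remark}

\begin{corollary}\label{hilbert}
A connected graded $K$-algebra generated in degree one is regular of dimension three if and only if it is a domain with Hilbert series
$$
\frac1{(1-t)^3}\qquad\text{or}\qquad\frac1{(1-t)^2(1-t^2)}.
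$$
In particular, every such domain is noetherian and finitely presented.
\end{corollary}

\begin{proof}
A domain with one of these Hilbert series has Gelfand--Kirillov dimension three. So it is embeddable, and the Main Theorem applies. The converse was recalled in Section~\ref{sec prelim}.
\end{proof}

\begin{corollary}\label{degree}
Let $A$ be a graded domain with $2<\GK A<\infty$, and let $e=\liminf_n2\dim A_n/n^2$ be its degree. Then $e\ge\frac12$ and $\dim A_1\le2e+1$.
\end{corollary}

\begin{proof}
By item~(3) of the Main Theorem, $e\ge(k-1)/2$, and we know that $k\ge2$.
\end{proof}

\begin{corollary}\label{twisted}
Let $B$ be a graded twisted tensor product of $K[x]$ with $K[y]$, for example $B=K[x,y]$, and let $A=B\ot_\tau K[z]$ be a graded twisted tensor product, with $x,y,z$ of degree one. Then $A$ is a domain if and only if it is regular of dimension three. In that case $A$ is quadratic, Koszul and noetherian, and $\tau$ is the only graded twisting map with the given values at $z\ot x$ and $z\ot y$.
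\end{corollary}

\begin{proof}
The monomials $x^iy^jz^l$ form a basis of $A$. So $A$ is generated in degree one and has Hilbert series $(1-t)^{-3}$, and Corollary~\ref{hilbert} applies. If $A$ is a domain, it is therefore defined by the three quadratic relations which express $yx$, $zx$ and $zy$ in this basis. Let $\tau'$ be a graded twisting map with the same values at $z\ot x$ and $z\ot y$. Then there is an algebra map $A\to B\ot_{\tau'}K[z]$ which fixes $x$, $y$ and $z$. It is the identity on the common basis, and so $\tau'=\tau$.
\end{proof}

In the language of~\cite{BV}, these twisting maps have the $2$-extension property. For $B=K[x,y]$ it follows that the regular algebras among the quadratic products of~\cite{CG} are all the graded twisted tensor products without zero divisors.

\begin{remark}
The hypotheses of Corollary~\ref{hilbert} are needed. If $B$ is one of the non-quadratic twisted planes of~\cite{BV}, then $B\ot K[z]$ has Hilbert series $(1-t)^{-3}$ and is not quadratic. The commutative domain $K[x,y,z,u]/(xz-y^2)$, with $u$ of degree two, has the same Hilbert series and infinite global dimension. As mentioned in the Introduction, the examples of~\cite{RS} exclude an analogous statement for $(1-t)^{-4}$.
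\end{remark}

We end with two questions that our arguments do not settle.
\begin{enumerate}
\item Can $\lfloor k/2\rfloor$ be replaced by $k-2$ in Theorem~\ref{noncurve bound}? The two numbers agree for $k=3$ and $k=4$. For larger $k$ the stronger bound would be the Hilbert function of the commutative surfaces of minimal degree, and one would like to classify the domains that attain it.
\item Does the Main Theorem hold for graded domains that are not embeddable? A counterexample would have exponential growth.
\end{enumerate}

\end{document}
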